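\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hscale=0.70,vscale=0.775,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\O{\mathcal{O}}
\def\Om{\Omega}
\def\A{\mathbb{A}}
\def\hA{\widehat{\mathbb{A}}}
\def\Gm{\mathbb{G}_{\mathrm m}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fm{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Recovering singularities from one jet scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in characteristic zero, two varieties whose $n$-th jet schemes
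are abstractly isomorphic for a single value of $n$ are \'etale locally
isomorphic. More precisely, the formal germ of a variety at a point is
determined by the formal germ of any one of its jet schemes at the constant
jet. We also determine when two such germs of jet schemes of different orders
are isomorphic.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{$n$-th jet scheme} $J_n(X)$ of a scheme $X$ over a field $k$
parameterizes the morphisms $\Spec k[t]/(t^{n+1}) \to X$. Jet schemes are known
to reflect the singularities of $X$. For instance, Musta\c t\u a \cite{Mus01}
proved that a complex variety which is a local complete intersection has
rational singularities exactly when all its jet schemes are irreducible, and
Ishii \cite{Ish09} proved that $X$ is smooth as soon as one of its jet schemes
is smooth. The \emph{isomorphism problem} asks to what extent $X$ can be
recovered from its jet schemes. It was studied by Ishii and Winkelmann
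\cite{IW10}, who showed that a morphism inducing an isomorphism on $n$-jets is
an isomorphism, and that there are nonetheless non-isomorphic varieties with
isomorphic jet schemes. A local version of the first statement, for morphisms
of germs inducing isomorphisms on the jets of all orders through the base
point, was investigated in \cite{dFEI18,Mal20}.

The positive results on the isomorphism problem just mentioned start from a
given morphism, and the counterexamples of \cite{IW10} are smooth surfaces.
This leaves open whether the jet schemes, as abstract schemes, determine the
singularities of a variety. We show that they do, and that any one of them
suffices. Throughout the paper, $k$ is algebraically closed of characteristic
zero.

\begin{theorem}
\label{th:global}
Let $X$ and $Y$ be schemes of finite type over $k$, with $X$ reduced. If
$J_n(X) \cong J_n(Y)$ as $k$-schemes for some $n$, then $X$ and $Y$ are \'etale
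locally isomorphic, that is, there is a scheme with surjective \'etale
morphisms to both $X$ and $Y$.
\end{theorem}

Thus every \'etale local property of a variety, such as being normal,
Cohen--Macaulay, or log terminal, is determined by the isomorphism class of its
first jet scheme. By \cite{IW10}, the conclusion cannot be improved to
$X \cong Y$ in general, although this does hold if $X$ is a projective variety
(Proposition~\ref{th:projective}).

Theorem~\ref{th:global} is deduced from a statement about formal germs, which
also covers jets of different orders. By a \emph{germ} $X$ we mean the formal
spectrum of a complete Noetherian local $k$-algebra $\O_X$ with residue field
$k$. For a germ, $J_n(X)$ stands for the germ of the jet scheme at the constant
jet. We write $\hA^a$ for the smooth germ of dimension $a$.

\begin{theorem}
\label{th:local}
Let $X$ and $Y$ be germs, with $X$ reduced, and suppose that
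$J_m(X) \cong J_n(Y)$ for some $m,n \ge 1$.
\begin{enumerate}
\item If $m = n$, then $X \cong Y$.
\item If $m \ne n$, then there are a germ $Z$ and integers $a,b \ge 0$ with
$(m+1)a = (n+1)b$ such that
\[
X \cong J_n(Z) \times \hA^a \quad\text{and}\quad Y \cong J_m(Z) \times \hA^b .
\]
\end{enumerate}
\end{theorem}

The converse of (2) holds because of the natural isomorphism
$J_m(J_n(Z)) \cong J_n(J_m(Z))$. The same isomorphism explains the difficulty
in (1): an isomorphism of jet schemes need not respect the projections or the
constant jets, and the map $X \to J_n(X) \cong J_n(Y) \to Y$ can have positive
dimensional fibers (Example~\ref{eg:swap}). Since $\Spec k[t]/(t^{n+1})$ is a
limit of $n+1$ distinct points, the theorem may be regarded as a counterpart of
the results of Hauser and M\"uller \cite{HM90} on cancellation and
factorization for products of germs.

The proof compares the two actions of $\Gm$ on $J_m(X) \cong J_n(Y)$ given by
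rescaling jets, whose fixed loci are $X$ and $Y$. After suitable conjugations,
the comparison is controlled by an action on $J_m(X)$ which is trivial on $X$.
The conormal module of $X$ in $J_m(X)$ consists of $m$ copies of $\Om_X$, so
such an action gives $m$ endomorphisms of $\Om_X$. The main point is that these
are tied to one another by the Atiyah class of $\Om_X$, which appears in the
quadratic terms of the equations of the jet scheme, and that the annihilator of
this class is contained in the radical of $\End(\Om_X)$ unless $X$ has a smooth
factor.

\section{Proofs}

Differentials and derivations of germs are understood to be continuous, so that
$\Om_X$ is a finite $\O_X$-module. Write $\O_X = k[[x_1,\dots,x_r]]/I$, and for
a power series $f$ define $D_j(f)$ to be the coefficient of $t^j$ in the series
obtained from $f$ by the substitution
$x_i \mapsto x_i + x_{i,1}t + \dots + x_{i,n}t^n$. The algebra
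\[
A = \O_X[x_{i,j}]\big/\big(D_j(f) \mid f \in I,\ 1 \le j \le n\big)
= \bigoplus_{d \ge 0} A_d
\]
is graded by $\deg x_{i,j} = j$, and $\O_{J_n(X)} = \prod_d A_d$. We refer to
\cite{EM09} for the basic properties of this construction. For
$1 \le j \le n$, let $B_j = \sum_{0<l<j} A_lA_{j-l}$. Since the part of
$D_j(f)$ which is linear in the variables $x_{i,l}$ is
$\sum_i (\partial f/\partial x_i)x_{i,j}$, there are natural exact sequences
\begin{equation}
\label{eq:level}
0 \to B_j \to A_j \to \Om_X \to 0, \qquad x_{i,j} \mapsto dx_i .
\end{equation}
In particular, the cotangent space of $J_n(X)$ is
$V_0 \oplus \dots \oplus V_n$, where each $V_j$ is a copy of the cotangent
space $V$ of $X$.

An \emph{action} on a germ $W$ is a compatible system of algebraic actions of
$\Gm$ on the algebras $\O_W/\fm^N$. Finitely many commuting actions can be
simultaneously linearized, and their fixed germ is then cut out by the
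coordinates of nonzero weight. If the weights of an action $\tau$ on the
cotangent space are nonnegative, then $\O_W$ is the product of its weight
spaces, and the one of weight zero is the ring of the fixed germ $W^\tau$. It
is both a subring and a quotient of $\O_W$, so that $W^\tau$ is a retract of
$W$. The grading of $A$ defines the \emph{standard action} on $J_n(X)$, whose
fixed germ is $X$.

The first lemma is a form of the conjugacy of maximal tori in automorphism
groups of germs; compare \cite{HM89}.

\begin{lemma}
\label{th:tori}
Let $W$ be a germ, and let $H = \varprojlim H_N$ for an inverse system of
algebraic subgroups $H_N \subset \Aut(\O_W/\fm^N)$. If $\tau$ and $\sigma$ are
actions with values in $H$, then some conjugate of $\sigma$ under $H$ commutes
with $\tau$.
\end{lemma}

\begin{proof}
The images of the groups $H_M$ in $H_N$ are closed and stabilize for $M \gg N$,
so we may assume that all maps $H \to H_N$ are surjective. Suppose that $\tau$
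and $\sigma$ commute in $H_N$, as they do for $N=1$. They generate a torus
$S \subset H_N$. Let $P \subset H_{N+1}$ be its preimage, let $K$ be the kernel
of $P \to S$, and let $T$ be a maximal torus of $P$ containing the image of
$\tau$. Then $T$ maps onto $S$, so $P = TK$. Some element of $P$ conjugates
$\sigma$ into $T$, and therefore some element of $K$ does. We lift it to $H$,
conjugate $\sigma$ by it, and continue. The element used at the $N$-th step is
the identity modulo $\fm^N$, so the product of these elements converges in $H$.
\end{proof}

We say that an ideal $\fb \subset \O_X$ is \emph{differential} if
$d\fb \subset \fb\,\Om_X$, and that $X$ is \emph{admissible} if its only proper
differential ideal is zero. This is the only consequence of reducedness that
will be used.

\begin{lemma}
\label{th:admissible}
Reduced germs are admissible. If $X$ is admissible, then so are the retracts of
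$X$ and the germs $J_n(X)$, and every finite $\O_X$-module with a connection is
free.
\end{lemma}

\begin{proof}
Let $\fb \subset \O_X$ be a proper differential ideal. For every local
homomorphism $\O_X \to k[[t]]$, the ideal $\fb\,k[[t]]$ is proper and stable
under $d/dt$, hence zero. If $X$ is reduced, then every nonzero element of
$\fm$ lies outside some prime of dimension one, and so has nonzero image under
one of these homomorphisms. Thus $\fb = 0$.

Suppose that $X$ is admissible. A proper differential ideal of a retract
generates a proper differential ideal of $\O_X$, so it is zero. Let $\fb$ be a
proper differential ideal of $\O_{J_n(X)}$. It is stable under the Euler
derivation of the standard action, hence homogeneous, and $\fb_0$ is a proper
differential ideal of $\O_X$, hence zero. If $l>0$ is the least degree with
$\fb_l \ne 0$ and $f \in \fb_l$, then $df \in \fb_l \cdot d\O_X$ for degree
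reasons. Contracting with the Euler derivation gives $lf = 0$, a contradiction.

Finally, let $M = F/K$ be a minimal presentation of a module with a connection,
and let $\fb$ be the proper ideal generated by the coordinates of the elements
of $K$. A lift of the connection to the free module $F$ sends $K$ into the
image of $\Om_X \otimes K$. Comparing coordinates, we see that $\fb$ is
differential. Therefore $K = 0$.
\end{proof}

By Zariski's lemma \cite[Lemma~4]{Zar65}, a germ $X$ is of the form
$X' \times \hA^1$ if and only if some derivation of $\O_X$ takes a unit value,
or equivalently, $\Om_X$ has a nonzero free summand. In this case we say that
$X$ \emph{has a smooth factor}. Every germ can be written as
$X' \times \hA^a$ where $X'$ has no smooth factor. The uniqueness in the next
lemma is well known, see \cite{HM90}.

\begin{lemma}
\label{th:smooth}
The integer $a$ and the isomorphism class of $X'$ depend only on $X$. If $X$
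has no smooth factor, then neither does $J_n(X)$.
\end{lemma}

\begin{proof}
The values at the origin of the vector fields on $X' \times \hA^a$ form the
tangent space of $\hA^a$. Given a second decomposition $X'' \times \hA^b$, it
follows that $a = b$ and that the maps $X' \to X''$ and $X'' \to X'$ obtained
by inclusion and projection are bijective on tangent spaces. They are thus
surjective on rings. As a surjective endomorphism of a Noetherian ring is
bijective, they are isomorphisms.

Suppose that a derivation of $\O_{J_n(X)}$ takes a unit value on a coordinate
of degree $j$. We may assume that it is homogeneous of degree $-j$. If $j=0$,
it restricts to $\O_X$. If $j > 0$, it kills $A_l$ for $l<j$, and by
\eqref{eq:level} it induces an $\O_X$-linear surjection $\Om_X \to \O_X$. In
both cases $X$ has a smooth factor.
\end{proof}

Next we recall the Atiyah class \cite{Ati57} of $\Om = \Om_X$. Write
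$\Om = F/K$, where $F$ is free on $dx_1,\dots,dx_r$ and $K$ is generated by the
elements $df$ for $f \in I$. The $k$-linear map
\[
\nabla_0 \colon F \to \Om \otimes \Om, \qquad
\textstyle\sum a_i\,dx_i \mapsto \sum da_i \otimes dx_i,
\]
satisfies the Leibniz rule, so its restriction to $K$ is $\O_X$-linear and
defines a class $\alpha_X \in \Ext^1(\Om,\Om\otimes\Om)$. We write push-outs of
extensions on the left and pull-backs on the right. For linear maps
$p \colon \Om \to L$ and $q \colon \Om \to M$, the class $(p \otimes q)\alpha_X$
vanishes if and only if there is a $k$-linear map
$\nabla \colon \Om \to L \otimes M$ with
\begin{equation}
\label{eq:connection}
\nabla(f\omega) = f\,\nabla\omega + p(df) \otimes q(\omega).
\end{equation}
Indeed, subtraction from $(p \otimes q)\nabla_0$ matches such maps with the
linear extensions of $(p\otimes q)\nabla_0|_K$ to $F$.

The symmetry of the Atiyah class, which is familiar in the smooth case
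\cite{Kap99}, has the following consequence. The commutativity in the statement
is obtained in the same way as that of Harrison's center of a symmetric form
\cite{Har75}.

\begin{lemma}
\label{th:center}
For every $\psi \in \End(\Om_X)$ we have
\begin{equation}
\label{eq:symmetry}
\alpha_X\psi = (1 \otimes \psi)\alpha_X = (\psi \otimes 1)\alpha_X .
\end{equation}
The set $\fa_X = \{\psi \mid \alpha_X\psi = 0\}$ is a two-sided ideal, and
$\End(\Om_X)/\fa_X$ is commutative. If $X$ is admissible and has no smooth
factor, then $\fa_X$ is contained in the Jacobson radical of $\End(\Om_X)$.
\end{lemma}

\begin{proof}
If $\Psi \in \End(F)$ lifts $\psi$, then
$\nabla_0\Psi - (1 \otimes \psi)\nabla_0$ is linear on $F$, which gives the
first equality. The second follows because $\nabla_0(df)$ is the Hessian of
$f$, so that $\nabla_0|_K$ takes values in symmetric tensors. For any two
endomorphisms, we deduce that
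\[
\alpha_X\psi\varphi = (1 \otimes \psi)\alpha_X\varphi
= (\varphi \otimes \psi)\alpha_X
= (\varphi \otimes 1)\alpha_X\psi = \alpha_X\varphi\psi .
\]
This proves the second assertion.

The ring $\End(\Om_X)$ is finite over a complete local ring, hence semiperfect,
so an ideal not contained in its radical contains a nonzero idempotent. Let
$e \in \fa_X$ be an idempotent. Since $(1 \otimes e)\alpha_X = 0$, there is a
map $\nabla$ as in \eqref{eq:connection} with $p = 1$ and $q = e$, and
$(1 \otimes e)\nabla$ is a connection on $\im e$. If $X$ is admissible, then
$\im e$ is a free summand of $\Om_X$ by Lemma~\ref{th:admissible}, and if $X$
has no smooth factor, then $e = 0$.
\end{proof}

We call an action $\delta$ on $J_n(X)$ \emph{vertical} if it commutes with the
standard action and is trivial on $\O_X$. Its Euler derivation acts
$\O_X$-linearly on the sequences \eqref{eq:level}, and so induces endomorphisms
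$\psi_1,\dots,\psi_n$ of $\Om_X$. Each of them is diagonalizable, with finitely
many eigenvalues, all integers.

\begin{lemma}
\label{th:levels}
For a vertical action, $\psi_j \equiv j\psi_1$ modulo $\fa_X$ for
$1 \le j \le n$.
\end{lemma}

\begin{proof}
Fix $j \ge 2$. The module
\[
P = \big(F \oplus (\Om\otimes\Om)\big)\big/
\{(\kappa,\nabla_0\kappa) \mid \kappa \in K\}
\]
is an extension of $\Om$ by $\Om \otimes \Om$ whose class is $\alpha_X$ up to
sign. We define a linear map from the degree $j$ part of $\O_X[x_{i,l}]$ to $P$
by $x_{i,j} \mapsto (dx_i,0)$, by
\[
x_{u,1}x_{v,j-1} \mapsto
\begin{cases}
(0,\ dx_u \otimes dx_v + dx_v \otimes dx_u) & \text{if } j = 2,\\
(0,\ dx_u \otimes dx_v) & \text{if } j \ge 3,
\end{cases}
\]
and by sending all other monomials to zero. Let $f \in I$. By Taylor's formula,
$D_j(f)$ is sent to $(df,\nabla_0(df)) = 0$. The multiples of $D_l(f)$ for
$l<j$ are also sent to zero, because $df = 0$ in $\Om$. We thus obtain a map of
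extensions $A_j \to P$.

Let $\beta \colon B_j \to \Om \otimes \Om$ be its restriction, and let
$\varepsilon$ be the class of \eqref{eq:level}, so that
$\beta\varepsilon = \pm\alpha_X$. The map $\beta$ kills $A_lA_{j-l}$ for
$2 \le l \le j-2$. It sends a product of elements of $A_1$ and $A_{j-1}$ to the
tensor product of their images in $\Om$, symmetrized if $j=2$. Hence, if
$\theta$ is the Euler derivation of the action, then on $B_j$ we have
\[
\beta\theta = (\psi_1 \otimes 1 + 1 \otimes \psi_{j-1})\beta .
\]
As $\theta$ is an endomorphism of the sequence \eqref{eq:level}, we also have
$\theta\varepsilon = \varepsilon\psi_j$. Applying $\beta$ and using
\eqref{eq:symmetry}, we get
$\alpha_X\psi_j = \alpha_X(\psi_1 + \psi_{j-1})$, and the lemma follows by
induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}]
We prove the theorem assuming only that $X$ is admissible. By
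Lemma~\ref{th:admissible}, $Y$ is then admissible too, being a retract of
$J_m(X)$. Since jets commute with products, Lemma~\ref{th:smooth} reduces us to
the case where $X$ and $Y$ have no smooth factor.

\smallskip
\emph{Step 1: the actions.}
Identify $J_m(X)$ and $J_n(Y)$ with a germ $W$, and let $\tau$ and $\sigma$ be
the respective standard actions. By Lemma~\ref{th:tori}, we can change the
second identification so that $\tau$ and $\sigma$ commute. Let
\[
Z = W^{\tau,\sigma} = X^\sigma = Y^\tau .
\]
This is a retract of $X$, so it is admissible.

The restriction $\sigma_0$ of $\sigma$ to $X$ induces, by functoriality, an
action $\tilde\sigma$ on $J_m(X)$. Both $\sigma$ and $\tilde\sigma$ take values
in the group of automorphisms of $W$ which commute with $\tau$ and restrict on
$X$ to an element of $\sigma_0(\Gm)$. By Lemma~\ref{th:tori}, there is an
element $h$ of this group such that $h\tilde\sigma h^{-1}$ commutes with
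$\sigma$. Multiplying $h$ on the right by an element of $\tilde\sigma(\Gm)$, we
may assume that $h$ is trivial on $X$. Changing the identification of $J_m(X)$
with $W$ by $h$, which affects neither $\tau$ nor $\sigma$, we arrange that
$\tilde\sigma$ commutes with $\sigma$. Then
\[
\sigma = \tilde\sigma\,\delta
\]
where $\delta$ is a vertical action on $J_m(X)$ commuting with $\tilde\sigma$.
In the same way, and independently, we arrange that
$\tau = \tilde\tau\,\delta'$ with $\delta'$ a vertical action on $J_n(Y)$. All
that is proved below for $\delta$ also holds for $\delta'$, with the roles of
$(X,m)$ and $(Y,n)$ exchanged.

We grade $\O_X$ and $\Om_X$ by $\sigma_0$. The endomorphisms $\psi_j$ of
$\Om_X$ attached to $\delta$ have degree zero. Let $\Sigma$ be the multiset of
pairs $(s,c)$ formed by the degree $s$ and the $\psi_1$-eigenvalue $c$ of the
elements of a joint eigenbasis of $V = \Om_X \otimes k$. The powers of the
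radical of $\End(\Om_X)$ define a finite filtration of $V$, which is stable
under $\sigma_0$ and the $\psi_j$. By Lemmas~\ref{th:center}
and~\ref{th:levels}, $\psi_j = j\psi_1$ on its graded pieces. Therefore, for
$0 \le j \le m$, the joint weights of $(\tilde\sigma,\delta)$ on $V_j$ are the
pairs $(s,jc)$ with $(s,c) \in \Sigma$. As $\sigma$ is the standard action on
$J_n(Y)$, we obtain
\begin{equation}
\label{eq:box}
0 \le s + jc \le n \qquad \text{for all } (s,c) \in \Sigma
\text{ and } 0 \le j \le m .
\end{equation}

\smallskip
\emph{Step 2: if $s + jc = 0$ in \eqref{eq:box}, then $s = 0$.}
Suppose that $s>0$. Then $c<0$, and \eqref{eq:box} forces $j = m$. Let
$M \subset \Om_X$ be the eigenspace of $\psi_m$ with eigenvalue $-s$, and let
$\pi$ be the projector onto $M$. The weights of $\sigma$ on $V_m$ are
nonnegative, so $M$ is generated in degrees at least $s$. By assumption, it has
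a minimal generator of degree $s$.

The restriction $p \colon \Om_X \to \Om_Z$ kills all elements of positive
degree, so $p\pi = 0$. By \eqref{eq:symmetry},
\[
(p \otimes \pi)\alpha_X = (p\pi \otimes 1)\alpha_X = 0 .
\]
The corresponding map \eqref{eq:connection} induces a connection on the
$\O_Z$-module $M \otimes \O_Z$, which is therefore free by
Lemma~\ref{th:admissible}. Its part of degree $s$ is a nonzero direct summand,
so it surjects onto $\O_Z$. Projecting onto this part, we get an $\O_X$-linear
map
\[
\varphi \colon \Om_X \to \O_Z \subset \O_Y
\]
whose reduction, viewed as a functional on $V_m$, is nonzero on the
$\sigma$-invariant subspace.

There is an $\O_X$-linear derivation $\O_W \to \O_Y$ sending $x_{i,m}$ to
$\varphi(dx_i)$ and $x_{i,l}$ to zero for $l<m$, since this rule sends
$D_m(f)$ to $\varphi(df) = 0$ for $f \in I$ and kills the other relations. The
$\sigma$-invariant cotangent vectors of $W$ are represented by elements of the
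subring $\O_Y$. Hence this derivation restricts to a derivation of $\O_Y$ which
takes a unit value. This is impossible, as $Y$ has no smooth factor.

\smallskip
\emph{Step 3: reduction to jets of $Z$.}
By Step~2, the cotangent vectors of $W$ fixed by $\sigma$ are those fixed by
both $\tilde\sigma$ and $\delta$. The fixed germ of $\tilde\sigma$ is $J_m(Z)$.
It follows that
\begin{equation}
\label{eq:fixed}
Y = J_m(Z)^{\delta} \qquad\text{and, symmetrically,}\qquad
X = J_n(Z)^{\delta'} .
\end{equation}
These identifications are the identity on $\O_Z$, and they take the standard
actions to $\tau|_Y$ and $\sigma|_X$, respectively. The action of $\delta$ on
$J_m(Z)$ is vertical, and the endomorphisms of $\Om_Z$ attached to it are the
degree zero parts of the $\psi_j$. Its weights are nonnegative, because it
agrees there with $\sigma$, so $Y$ is a retract of $J_m(Z)$. Consequently $Z$
has no smooth factor: a derivation of $\O_Z$ with a unit value would extend to
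$\O_{J_m(Z)}$ and then, by restriction and projection, give a derivation of
$\O_Y$ with a unit value.

We can now prove (2). By symmetry, we may assume that $m>n$. Then
\eqref{eq:box} shows that $c = 0$ for all $(s,c) \in \Sigma$, so that
$Y = J_m(Z)$. If $z$ is the embedding dimension of $Z$, then that of
$W = J_n(Y)$ is $(n+1)(m+1)z$, and hence that of $X$ is $(n+1)z$. This is the
embedding dimension of $J_n(Z)$. By \eqref{eq:fixed}, $\delta'$ acts trivially
on $J_n(Z)$, and $X = J_n(Z)$.

\smallskip
\emph{Step 4: the case $m = n$.}
By \eqref{eq:box}, a pair $(s,c) \in \Sigma$ with $c \ne 0$ is either $(0,1)$
or $(n,-1)$, and the latter is excluded by Step~2. Thus $\psi_1$ is an
idempotent whose image is generated in degree zero. Let $e \in \End(\Om_Z)$ be
its degree zero part, and let $e' \in \End(\Om_Z)$ be the idempotent obtained
in the same way from $\delta'$. We claim that
\begin{equation}
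\label{eq:aligned}
e \equiv e' \pmod{\fa_Z}.
\end{equation}

By \eqref{eq:fixed}, the degree one part of $\O_X$ is the direct summand
$N = \im(1-e')$ of $\Om_Z$. Multiplication defines a map from
$\Om_Z \otimes N$ to the degree one part of $\Om_X$, and this map is injective.
Indeed, given a presentation $N = F'/K'$ with basis $y_i$ of $F'$, the degree
one part of $\Om_X$ is the quotient of $F' \oplus (\Om_Z \otimes N)$ by the
graph of the linear map $K' \to \Om_Z \otimes N$ sending $\sum a_iy_i$ to
$\sum da_i \otimes y_i$.

Since $\im\psi_1$ is generated in degree zero, its degree one part is contained
in $\Om_Z \otimes N$. For $\omega \in \Om_Z$, we regard $\nu = (1-e')\omega$ as
a function on $X$ of degree one, and set
\[
\nabla\omega = \psi_1(d\nu) \in \Om_Z \otimes N \subset \Om_Z \otimes \Om_Z .
\]
For $f \in \O_Z$ we have
\[
\nabla(f\omega) = \psi_1(f\,d\nu + \nu\,df)
= f\,\nabla\omega + e(df) \otimes (1-e')\omega .
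\]
By \eqref{eq:connection}, this means that $(e \otimes (1-e'))\alpha_Z = 0$, and
by \eqref{eq:symmetry} we conclude that $e \equiv ee'$ modulo $\fa_Z$.
Symmetrically, $e' \equiv e'e$. Since $\End(\Om_Z)/\fa_Z$ is commutative, this
proves \eqref{eq:aligned}.

From now on we regard $\delta$ and $\delta'$ as vertical actions on $J_n(Z)$,
with attached endomorphisms $\chi_j$ and $\chi_j'$ of $\Om_Z$. By
Lemma~\ref{th:levels} and \eqref{eq:aligned},
\[
\chi_j \equiv je \equiv je' \equiv \chi_j' \pmod{\fa_Z}.
\]
We apply Lemma~\ref{th:tori} to the group of graded $\O_Z$-algebra
automorphisms of $\O_{J_n(Z)}$, and replace $\delta'$ with a conjugate
commuting with $\delta$. This does not change the isomorphism class of its
fixed germ. It replaces each $\chi_j'$ with a conjugate, which has the same
class in the commutative ring $\End(\Om_Z)/\fa_Z$. Now $\chi_j - \chi_j'$ is
diagonalizable with integer eigenvalues. It lies in $\fa_Z$, and hence in the
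radical of $\End(\Om_Z)$, because $Z$ is admissible and has no smooth factor.
It is therefore zero. So $\delta\delta'^{-1}$ is an action which is trivial on
the cotangent space, and $\delta = \delta'$. By \eqref{eq:fixed}, $X \cong Y$.
\end{proof}

An isomorphism of jet schemes need not take any prescribed constant jet to a
constant jet, so one more argument is needed to pass to schemes of finite type.

\begin{proof}[Proof of Theorem~\ref{th:global}]
We may assume that $n \ge 1$. All points below are closed. Identify $J_n(X)$
and $J_n(Y)$ with a scheme $W$, in which $X$ and $Y$ are embedded as the
constant jets. The two standard actions extend to morphisms
$\A^1 \times W \to W$, whose values at $0$ are the projections $W \to X$ and
$W \to Y$. Let $G$ be the group of automorphisms of $W$ generated by the two
actions. Every $G$-stable closed subset is mapped into itself by both
projections.

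Each orbit $Gw$ is irreducible and open in its closure; compare \cite{Ram64}.
Indeed, it is an increasing union of images of morphisms from tori, and the
closures of these images stabilize for dimension reasons. So $Gw$ contains a
dense open subset of its irreducible closure, and it is the union of the
translates of this subset. In particular, an orbit of minimal dimension in an
orbit closure is closed.

Let $x \in X$, and let $C$ be the closure of $Gx$. A closed orbit in $C$ is
stable under both projections, so it contains points $x_0 \in X$ and
$y_0 \in Y$. The germs of $W$ at these two points are isomorphic. By
Theorem~\ref{th:local}, so are the germs of $X$ at $x_0$ and of $Y$ at $y_0$.
By Artin approximation \cite[Corollary~2.6]{Art69}, two pointed schemes of
finite type with isomorphic completed local rings have a common \'etale
neighborhood. Hence there is an open neighborhood $U \subset X$ of $x_0$ such
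that the germ of $X$ at each point of $U$ is isomorphic to the germ of $Y$ at
some point.

The set $C \cap X$ is the image of $C$ under $W \to X$, so it is irreducible.
Its open subsets $C \cap U$ and $Gx \cap X$ are nonempty, and therefore they
have a point $x'$ in common. The germs of $W$ at $x$ and $x'$ are isomorphic,
so by Theorem~\ref{th:local} the germs of $X$ at $x$ and $x'$ are isomorphic.
Thus the germ of $X$ at $x$ is isomorphic to a germ of $Y$.

The same argument applies starting from a point of $Y$. One of the two germs is
still reduced in each application of Theorem~\ref{th:local}: in the first it is
a germ of $X$, and in the second it is already known to be isomorphic to one.
So every germ of $Y$ is isomorphic to a germ of $X$. By Artin approximation and
quasi-compactness, a finite disjoint union of common \'etale neighborhoods
surjects onto both $X$ and $Y$.
\end{proof}

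We say that a germ is \emph{primitive} if it is not isomorphic to $J_n(Z)$ for
any germ $Z$ and any $n \ge 1$. The two parts of Theorem~\ref{th:local} combine
into a unique factorization statement.

\begin{corollary}
Let $X$ be a reduced singular germ with no smooth factor. Then
\[
X \cong J_{n_1}(J_{n_2}(\cdots J_{n_l}(Z)\cdots))
\]
for a primitive germ $Z$ and positive integers $n_1,\dots,n_l$, where
$l \ge 0$. The germ $Z$ is unique up to isomorphism, and the integers are
unique up to order.
\end{corollary}

\begin{proof}
We argue by induction on the embedding dimension, for all admissible singular
germs with no smooth factor. There is nothing to prove if $X$ is primitive. If
$X \cong J_m(X')$ with $m \ge 1$, then $X'$ is a germ of the same kind and of
smaller embedding dimension, which gives existence. Suppose that two
factorizations begin with $J_m(X')$ and $J_n(Y')$. We use
Theorem~\ref{th:local}, which was proved for admissible germs. If $m = n$, then
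$X' \cong Y'$, and we conclude by induction. Otherwise $X' \cong J_n(Z')$ and
$Y' \cong J_m(Z')$ for some $Z'$. By induction, both factorizations are then
obtained, up to order, by adding $m$ and $n$ to the factorization of $Z'$.
\end{proof}

\section{Global aspects}

Under global hypotheses on $X$, the conclusion of Theorem~\ref{th:global} can
be strengthened by a direct argument, in the spirit of the cancellation theorem
of Iitaka and Fujita \cite{IF77}. We say that a variety $X$ is \emph{covered by
affine lines} if there are a variety $T$ and a dominant morphism
$\A^1 \times T \to X$ which does not factor through $T$.

\begin{proposition}
\label{th:projective}
Let $X$ be a variety which is either projective or not covered by affine lines,
and let $Y$ be a scheme of finite type. For any isomorphism
$J_n(X) \cong J_n(Y)$, the composition
$f \colon X \to J_n(X) \cong J_n(Y) \to Y$ is an isomorphism.
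\end{proposition}

\begin{proof}
Identify the two jet schemes with a scheme $W$. For $\lambda \in \A^1$, let
$h_\lambda \colon X \to X$ be the inclusion in $W$, followed by the rescaling
of $J_n(Y)$ by $\lambda$ and by the projection to $X$. Then $h_1$ is the
identity, and $h_0$ factors through $f$.

We claim that $h_0$ is an automorphism. If $X$ is not covered by affine lines,
then $h_0 = h_1$. If $X$ is projective, let $L$ be an ample line bundle. Then
$h_0^*L$ is algebraically equivalent to $L$, hence ample, so $h_0$ is finite
and surjective, and $\O_X \to (h_0)_*\O_X$ is injective. Since
$\chi(X,h_0^*L^{j}) = \chi(X,L^{j})$ for all $j$, the cokernel has Hilbert
polynomial zero and vanishes. This proves the claim.

It follows that $f$ has a left inverse. As $Y$ is closed in $W$, it is
separated, so $f$ is a closed immersion. Then $J_n(f)$ is a closed immersion of
$W$ into itself. The images of its iterates stabilize because $W$ is
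Noetherian, so it is an isomorphism. Restricting to the constant jets, we
conclude that $f$ is an isomorphism.
\end{proof}

The next example shows that the map $f$ cannot be used in this way to prove
Theorems~\ref{th:global} and~\ref{th:local}.

\begin{example}
\label{eg:swap}
Let $b$ be a nondegenerate symmetric bilinear form on $k^3$, and let $Z$ be the
cone $b(x,x) = 0$. Its first jet scheme is the variety
\[
X = \{(x,y) \in \A^6 \mid b(x,x) = b(x,y) = 0\}.
\]
Writing a jet of $X$ as $(x+tz,\,y+tw)$, we find that $J_1(X) \subset \A^{12}$
is defined by
\[
b(x,x) = b(x,y) = b(x,z) = b(x,w) + b(y,z) = 0 .
\]
Exchanging $y$ and $z$ gives an isomorphism $J_1(X) \cong J_1(Y)$ with $Y = X$.
The map $f$ is $(x,y) \mapsto (x,0)$, which contracts the fourfold $X$ onto the
surface $Z$. No constant jet with $y \ne 0$ is taken to a constant jet. In the
proof of Theorem~\ref{th:local} at the origin, both $\delta$ and $\delta'$ are
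trivial, and the isomorphism between $X$ and $Y$ is found by identifying each
of them with $J_1(Z)$.
\end{example}

\end{document}
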